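\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\KP{\mathsf{KP}}
\newcommand\GBC{\mathsf{GBC}}
\newcommand\GBc{\mathsf{GBc}}
\newcommand\KM{\mathsf{KM}}
\newcommand\KMCC{\mathsf{KMCC}}
\newcommand\ETR{\mathsf{ETR}}
\newcommand\ECC{\mathsf{ECC}}
\newcommand\TI{\Sigma^1_1\text{-}\mathsf{TI}}
\newcommand\CA[1]{\Pi^1_{#1}\text{-}\mathsf{CA}}
\newcommand\CC[1]{\Sigma^1_{#1}\text{-}\mathsf{CC}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Xcal{\mathcal X}
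\newcommand\Ycal{\mathcal Y}
\newcommand\Zcal{\mathcal Z}
\newcommand\Scal{\mathcal S}
\newcommand\Dcal{\mathcal D}
\newcommand\Gcal{\mathcal G}
\newcommand\Pcal{\mathcal P}
\newcommand\Mfrak{\mathfrak M}
\newcommand\Pbb{\mathbb P}
\newcommand\Qbb{\mathbb Q}
\newcommand\Rbb{\mathbb R}
\newcommand\rest{\mathbin\upharpoonright}
\newcommand\forces{\Vdash}
\newcommand\seq[1]{\langle #1\rangle}
\renewcommand\phi{\varphi}

\title{Minimal Models of Strong Second-order Set Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Williams proved that $\KM$ and the theories $\GBC+\CA k$, for $k\ge1$, have no least transitive models, and that no countable model of $\ZFC$ has a least realization for them. I settle the corresponding questions about minimal models. First, none of these theories has even a minimal transitive model, and neither does any computable extension which proves Elementary Class Collection. Second, this proviso is necessary: given an inaccessible cardinal, $\KM$ plus a single sentence has a minimal transitive model. Third, a countable model of $\ZFC$ has zero, one, or continuum many minimal realizations for each of these theories, and I determine when each case occurs. This answers two questions of Williams.
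\end{abstract}

\section{Introduction}

Shepherdson \cite{She53} showed that if $\GBC$ has a transitive model, then one of its transitive models is contained in all the others. Williams \cite[theorems 4.3, 4.5, 4.6]{Wil18} showed that impredicative comprehension puts an end to this; see also \cite{Wil19}. No computably axiomatizable extension of $\GBC+\CA1$ has a least transitive model. Fixing the sets does not help, since no countable $M\models\ZFC$ has a least realization for $\KM$ or for $\GBC+\CA k$.

A theory without a least model may still have \emph{minimal} ones, meaning models with no proper submodel of the same kind. Indeed, Williams observed that some $M$ have a minimal $\KM$-realization. This paper determines when minimal models exist. The first theorem replaces ``least'' by ``minimal'' in the result on transitive models. Here $\ECC$ is Elementary Class Collection and $\TI$ is $\Sigma^1_1$-transfinite induction, a consequence of $\CA1$.

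\begin{theorem}\label{thm:none}
The following theories have no minimal transitive model.
\begin{enumerate}
\item $\KM$, and $\GBC+\CA k$ for each $k\ge1$.
\item Every computably axiomatizable extension of $\GBC+\ECC+\TI$. These include $\KMCC$ and $\GBC+\CA k+\CC k$ for each $k\ge 1$.
\end{enumerate}
\end{theorem}

One would like the same conclusion for every computable extension of $\GBC+\CA1$. That is the range of Williams's theorem, and the analogous statement in second-order arithmetic is true. In set theory it is false, even above $\KM$.

\begin{theorem}\label{thm:some}
There is a sentence $\sigma$ so that every extension of $\KM+\sigma$ with a transitive model has a minimal transitive model. If there is an inaccessible cardinal, then $\KM+\sigma$ has a transitive model.
\end{theorem}

For a fixed countable first-order part, the minimal realizations can be counted exactly.

\begin{theorem}\label{thm:count}
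Let $T$ be $\KM$, $\KMCC$, $\GBC+\CA k$, or $\GBC+\CA k+\CC k$, where $k\ge1$. Let $M\models\ZFC$ be countable. Every minimal $T$-realization for $M$ gives a $\beta$-model, and the number of minimal $T$-realizations for $M$ is
\begin{itemize}
\item $0$, if $M$ has no $\beta$-$T$-realization;
\item $1$, if $M$ has a $\beta$-$T$-realization and a definable global well-order;
\item $2^{\aleph_0}$, if $M$ has a $\beta$-$T$-realization and no definable global well-order.
\end{itemize}
\end{theorem}

Williams asked in \cite[section 4.3]{Wil18} whether a countable model can fail to have a minimal $\KM$-realization, and whether the lack of a definable global well-order rules out a least $\beta$-$\KM$-realization. For countable realizable models both answers are yes, by corollary \ref{cor:questions}.

The closest earlier work is on $\omega$-models of arithmetic. H.~Friedman \cite{Fri73} showed that computable extensions of analysis with the full choice schema have no minimal $\omega$-models. Quinsey \cite[chapter VI]{Qui80} weakened the hypothesis to $\Sigma^1_1$-bar induction. He also showed that a countable ill-founded model of a computable extension of $\KP$ with $\Pi_1$-Foundation has a smaller transitive submodel of that theory. The treatment of non-$\beta$-models in theorem \ref{thm:none} is an adaptation of their method. The treatment of $\beta$-models generalizes results on least heights due to Marek and Mostowski \cite{MM75} and Williams \cite[section 2.4]{Wil18}. Theorems \ref{thm:some} and \ref{thm:count} need forcing constructions, whose antecedents I name as they arise.

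After fixing definitions in section \ref{sec:prelim}, I prove theorem \ref{thm:none} in section \ref{sec:shrink} and theorem \ref{thm:some} in section \ref{sec:sigma}. Sections \ref{sec:L} and \ref{sec:count} contain the proof of theorem \ref{thm:count}. A coda returns to the comparison with arithmetic.

\section{The theories and their models}\label{sec:prelim}

Notation follows \cite{Wil18}. Models have the form $(M,\Xcal)$ with $\Xcal\subseteq\Pcal(M)$. Such a model is \emph{transitive} if $M$ is transitive and membership is the true $\in$. A transitive $(N,\Ycal)$ is then a \emph{submodel} if $N\subseteq M$ and $\Ycal\subseteq\Xcal$. A \emph{$V$-submodel} of any $(M,\Xcal)$ is a model $(M,\Ycal)$ with $\Ycal\subseteq\Xcal$. If $(M,\Xcal)\models T$ then $\Xcal$ is a \emph{$T$-realization} for $M$. A formula is \emph{first-order} if it has no class quantifiers. Definitions may use parameters unless stated otherwise. The \emph{slices} of a class $Z$ are the classes $(Z)_z=\{x:(z,x)\in Z\}$.

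The theory $\GBc$ consists of $\ZFC$ for sets, Extensionality and Replacement for classes, and first-order Comprehension. Adding a bijection $\Ord\to V$ gives $\GBC$. The schema $\CA k$ is Comprehension for $\Pi^1_k$-formulae. The Class Collection schema $\CC k$ is
\[
\forall x\,\exists A\ \phi(x,A)\ \Rightarrow\ \exists Z\,\forall x\,\exists z\ \phi(x,(Z)_z)
\]
for $\Sigma^1_k$-formulae $\phi$, and $\ECC$ is its restriction to first-order $\phi$. The schema $\TI$ is induction for $\Sigma^1_1$-formulae along well-founded class relations. For $1\le k\le\omega$ write
\[
T_k=\GBC+\CA k,\qquad T_k^+=T_k+\CC k,
\]
where $k=\omega$ allows all formulae. Thus $T_\omega=\KM$ and $T^+_\omega=\KMCC$.

Two features of $\GBc$ will be used freely. It allows recursions along $\Ord$ whose values are sets. It also allows a set-length sequence of dependent choices of sets according to a first-order rule: take $\rho$ of large cofinality with $V_\rho$ closed under the required witnesses, and use a well-order of $V_\rho$. In particular, a class relation is well-founded just in case no set is a descending $\omega$-sequence for it.

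A \emph{$\beta$-model} is one which is correct about the well-foundedness of all its class relations, including $\in$. Its classes form a \emph{$\beta$-realization}. I take $\beta$-models to be transitive. By the last paragraph, a $V$-submodel of a $\beta$-model is a $\beta$-model, provided both satisfy $\GBc$.

Let $\KP_k$ be $\KP$ plus $\Sigma_k$-Separation and $\Sigma_k$-Collection. I will use two known facts, which for $k=\omega$ go back to Marek \cite{Mar73}.

\begin{fact}[{\cite[theorem 2.3]{Wil18}}]\label{fact:cc}
Every model of $T_k$ has a $V$-submodel satisfying $T_k^+$.
\end{fact}

\begin{fact}[{\cite[sections 2.1, 2.2]{Wil18}}]\label{fact:unroll}
If $(M,\Xcal)$ is a $\beta$-model of $T_k^+$, there is a transitive $U\models\KP_k$, in which every set can be well-ordered, so that $M\in U$ and $\Xcal=\Pcal(M)\cap U$.
\end{fact}

\section{Shrinking a model}\label{sec:shrink}

A $\beta$-model will be shrunk by lowering its height, and a non-$\beta$-model by discarding classes. The first task needs only the tree from Shoenfield's absoluteness theorem.

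\begin{lemma}\label{lem:shoenfield}
Let $T\supseteq\GBC$ be computable and let $(M,\Xcal)\models T$ be transitive. If $(M,\Xcal)$ is a $\beta$-model or $M$ is uncountable, then some element of $M$ is a transitive model of $T$.
\end{lemma}

\begin{proof}
Fix a computable tree $R$ on $\omega$ whose branches are the diagrams, with Skolem functions, of the models of $T$ with domain $\omega$. In $M$ let $R^*$ be the class tree of pairs $(u,f)$ where $u\in R$, $f:|u|\to\Ord$, and $f(i)<f(j)$ whenever $u$ declares that $i,j<|u|$ are sets with $i\in j$. From a branch through $R^*$ the model $M$ obtains a transitive model of $T$ by collapsing. So it suffices to find a branch in $M$.

A countable elementary submodel of $(M,\Xcal)$ collapses to a model of some countable height $\delta\le\Ord^M$. Its rank function gives, externally, a branch through $R^*$ with ordinals below $\delta$. If $(M,\Xcal)$ is a $\beta$-model, it follows that $M$ has a branch. If $M$ is uncountable then, as $M$ satisfies Choice, $\Ord^M\ge\omega_1>\delta$. The restriction of $R^*$ to $\delta$ is then a set in $M$, and $M$ has a branch by absoluteness of well-foundedness.
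\end{proof}

For the second task I use the idea of Friedman and Quinsey, that an internal construction of nonstandard rank can be continued forever from outside. Let $\theta(P,a,Q)$ be first-order. Call a family $\Scal\subseteq\Xcal$ \emph{$\theta$-closed} if for all $P\in\Scal$ and $a\in M$ there is $Q\in\Scal$ with $\theta(P,a,Q)$. The family need not be definable.

\begin{lemma}\label{lem:closed}
Suppose $(M,\Xcal)\models\GBC+\ECC+\TI$ is not a $\beta$-model. If $P_0$ belongs to a $\theta$-closed family $\Scal$, then it belongs to a $\theta$-closed family consisting of slices of a single class in $\Xcal$.
\end{lemma}

\begin{proof}
Fix an ill-founded relation $\lhd$ in $\Xcal$ which the model believes is well-founded, and let $I$ be its true well-founded part. A \emph{certificate} is a pair of classes $(Z,H)$ with the following first-order property: whenever $(z,\gamma)\in H$, $\gamma'\lhd\gamma$, and $a$ is a set, there is $z'$ with
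\[
(z',\gamma')\in H\quad\text{and}\quad\theta((Z)_z,a,(Z)_{z'}).
\]
Say that $P$ is \emph{$\gamma$-good} if there are a certificate $(Z,H)$ and $(z,\gamma)\in H$ with $(Z)_z=P$. This is a $\Sigma^1_1$ property.

By external induction on $\gamma\in I$, every $P\in\Scal$ is $\gamma$-good. Indeed, for each $\gamma'\lhd\gamma$ and each $a$, the inductive hypothesis gives a certificate $(Z,H)$ and $(z',\gamma')\in H$ with $\theta(P,a,(Z)_{z'})$. By $\ECC$, some class has such certificates among its slices for all $\gamma'$ and $a$. Take the disjoint union of those slices which code certificates, add a new index $z$ for $P$, and add $(z,\gamma)$ to the second component. The result certifies that $P$ is $\gamma$-good.

If $P_0$ were $\gamma$-good only for $\gamma\in I$, then $I$ would be $\Sigma^1_1$-definable. But $I$ contains each point whose predecessors it contains, so this would violate $\TI$. Hence some certificate $(Z,H)$ shows $P_0$ is $\gamma$-good for a $\gamma\notin I$. Every point outside $I$ has a predecessor outside $I$. Therefore
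\[
\{(Z)_z:(z,\gamma')\in H\text{ for some $\gamma'$ in the ill-founded part of }\lhd\}
\]
is $\theta$-closed and contains $P_0$.
\end{proof}

\begin{proposition}\label{prop:shrink}
Let $T$ be one of the theories in theorem \ref{thm:none}. If $M$ is countable and $(M,\Xcal)\models T$ is not a $\beta$-model, then there is $\Ycal\subsetneq\Xcal$ with $(M,\Ycal)\models T$.
\end{proposition}

\begin{proof}
By fact \ref{fact:cc} it suffices to treat computable $T\supseteq\GBC+\ECC+\TI$. Write all sentences in negation normal form, eliminating equality of classes by Extensionality. Allow set parameters and class constants $c_0,c_1,\ldots$.

A \emph{position} is a class coding a triple $(n,\Sigma,A)$. Here $n\in\omega$, $A$ is a class, and $\Sigma$ is a set of sentences whose constants are among the $c_i$ with $i<n$. It is required that each atomic or negated atomic sentence in $\Sigma$ be true when $c_i$ is read as $(A)_i$. Let $\theta(P,a,Q)$ say that $P=(n,\Sigma,A)$ and $Q=(n+1,\Sigma',A')$ are positions satisfying the following.
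\begin{itemize}
\item $\Sigma\subseteq\Sigma'$, and $(A')_i=(A)_i$ for $i<n$.
\item $\Sigma'$ contains each axiom of $T$ with G\"odel number at most $n$.
\item Suppose $a=(\phi,b)$ with $\phi\in\Sigma$. If $\phi$ is a conjunction then $\Sigma'$ contains both conjuncts, and if it is a disjunction then $\Sigma'$ contains a disjunct. If $\phi$ is $\exists x\,\psi(x)$ then $\Sigma'$ contains some $\psi(e)$, and if it is $\exists X\,\psi(X)$ then $\Sigma'$ contains $\psi(c_n)$. If $\phi$ is $\forall x\,\psi(x)$ then $\Sigma'$ contains $\psi(b)$, and if it is $\forall X\,\psi(X)$ and $b<n$ then $\Sigma'$ contains $\psi(c_b)$.
\end{itemize}
This is first-order. Consider the positions where $n$ is standard and $\Sigma$ is a truly finite set of standard sentences, with parameters, which hold in $(M,\Xcal)$. They form a $\theta$-closed family containing $P_0=(0,\emptyset,\emptyset)$.

List $M$ as $\seq{a_n:n\in\omega}$, with each element repeated infinitely often. By lemma \ref{lem:closed} there are positions $P_n=(n,\Sigma_n,A_n)$, all slices of one class in $\Xcal$, with $\theta(P_n,a_n,P_{n+1})$ for every $n$. Set $\Ycal=\{(A_{i+1})_i:i\in\omega\}$. By induction on formulae, every standard sentence in any $\Sigma_n$ holds in $(M,\Ycal)$. So $(M,\Ycal)\models T$. Finally, the members of $\Ycal$ are all slices of one $Z\in\Xcal$, whence $\{z:z\notin(Z)_z\}\in\Xcal\setminus\Ycal$.
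\end{proof}

\begin{proof}[Proof of theorem \ref{thm:none}]
Let $(M,\Xcal)\models T$ be transitive. If $M$ is countable and the model is not a $\beta$-model, apply proposition \ref{prop:shrink}. Otherwise lemma \ref{lem:shoenfield} gives a transitive model $(N,\Ycal)\in M$ of $T$. Then $N\subsetneq M$ and $\Ycal\subseteq M\subseteq\Xcal$.
\end{proof}

\begin{remark}
The hypothesis $\TI$ cannot be dropped. Over a transitive $M\models\ZFC$ the hyperelementary classes form the least model of $\Delta^1_1$-Comprehension, and they satisfy $\ECC$ \cite[chapter 7]{Mos74}. Since $\ECC$ implies $\Delta^1_1$-Comprehension, they are the least $(\GBC+\ECC)$-realization for any $L_\kappa$ which has one. Taking $\kappa$ least gives a minimal transitive model of $\GBC+\ECC+V=L$.
\end{remark}

\section{A minimal model after all}\label{sec:sigma}

This section shows that $\ECC$ cannot be dropped either. Gitman, Hamkins, and Johnstone \cite{GHJ26} showed that $\KM$ does not prove $\ECC$. The failure needed here is of a more rigid kind. As in the Feferman--L\'evy model, the classes will come in $\omega$ many layers, each enumerated by a class in the next. A single class $K$ will recognize the enumerations of each layer, and $K$ will itself be the only solution to a $\Sigma^1_1$-formula. A $V$-submodel with the same theory will then have to contain every layer.

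The devices are club shooting through fat sets \cite{AS83} and a variant of coding by canonical functions \cite{AF09}. Recall that $F\subseteq\kappa$ is \emph{fat} if for every club $C\subseteq\kappa$ and every $\lambda<\kappa$, the set $F\cap C$ has a closed subset of ordertype $\lambda+1$. Disjoint fat sets in $L$ can be had from the fat diamond of \cite{FK15}. I give a direct construction, since definability is needed.

\begin{lemma}\label{lem:fat}
There is a parameter-free formula which, whenever $V=L$ and $\kappa$ is inaccessible, defines over $L_\kappa$ a sequence $\seq{F_j:j<\kappa}$ of pairwise disjoint fat subsets of $\kappa$.
\end{lemma}

\begin{proof}
For a singular limit ordinal $\delta$, let $\vartheta(\delta)$ be the largest admissible $\vartheta$ so that $L_\vartheta$ contains no cofinal subset of $\delta$ of ordertype less than $\delta$, if there is a largest. Let $o(\vartheta)$ be the ordertype of the admissible ordinals below $\vartheta$. Put $\delta$ into $F_j$ if $\vartheta(\delta)$ exists and $o(\vartheta(\delta))$ leaves remainder $j+1$ on division by $\delta$. These sets are disjoint. They are uniformly definable over $L_\kappa$, since $\vartheta(\delta)<\delta^+$.

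Fix $j,\lambda<\kappa$ and a club $C$. Choose an admissible $\vartheta\in(\kappa,\kappa^+)$ so that $C\in L_\vartheta$ and $o(\vartheta)$ leaves remainder $j+1$ on division by $\kappa$. Let $H(\delta)\prec L_\vartheta$ be the definable hull of $\delta\cup\{C,\kappa,\lambda,j\}$, and let $E$ be the club of $\delta<\kappa$ with $H(\delta)\cap\kappa=\delta$. Then $E\subseteq C$, and $\min E$ exceeds $j$ and $\omega\cdot(1+\lambda)$. I claim that each of the first $\lambda+1$ limit points $\delta$ of $E$ is in $F_j$.

Collapse $H(\delta)$ to the admissible set $L_{\bar\vartheta}$, so that $\kappa$ goes to $\delta$. By elementarity, every cofinal subset of $\delta$ in $L_{\bar\vartheta}$ has ordertype $\delta$. On the other hand, $E\cap\delta$ is cofinal in $\delta$ and has ordertype less than $\delta$. It can be computed from the satisfaction relation for $L_{\bar\vartheta}$, so it lies in the next admissible level. Thus $\vartheta(\delta)=\bar\vartheta$. As $o(\vartheta)$ is a successor, the admissibles below $\vartheta$ form a set in $L_\vartheta$, and their ordertype and its remainder are computed there. By elementarity, $o(\bar\vartheta)$ leaves remainder $j+1$ on division by $\delta$.
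\end{proof}

Using the $L$-order, reindex these sets as $F_{i,x}$, for $i$ an ordinal and $x$ a set, and remove the ordinals $\le i$ from $F_{i,x}$.

\begin{definition}
A class function $K:\Ord\to V$ is a \emph{key} if there is a class club $D$ so that $K(i)=x$ whenever $D$ meets $F_{i,x}$. Write $K_n(\delta)$ for $K(\delta)(n)$ if this is defined, and for $\emptyset$ otherwise. A class $Z\subseteq\Ord\times\Ord$ is an \emph{$n$-solution} for $K$ if there is a class club of $\delta$ with
\[
K_n(\delta)=\{(Z)_j\cap\delta:j<\delta\}.
\]
The sentence $\sigma$ asserts the following.
\begin{enumerate}
\item Every set is constructible, and there is exactly one key $K$.
\item For every $n\in\omega$ there is an $n$-solution for $K$.
\item For every class $B\subseteq\Ord$ there is $n\in\omega$ so that $B$ is a slice of every $n$-solution for $K$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rigid}
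If $(M,\Ycal)\subseteq(M,\Xcal)$ are models of $\GBC+\sigma$, then $\Ycal=\Xcal$.
\end{lemma}

\begin{proof}
Being a key and being an $n$-solution are $\Sigma^1_1$ properties, so they pass upward from $\Ycal$ to $\Xcal$. Hence the two models have the same key. Given a class $B\in\Xcal$ of ordinals, take $n$ as in (3). There is an $n$-solution in $\Ycal$, and $B$ is one of its slices, so $B\in\Ycal$. Every class is coded by a class of ordinals via the $L$-order.
\end{proof}

It remains to build a model. Given an inaccessible, there is a countable transitive model of a sufficient finite fragment of $\ZFC+V=L$ which has an inaccessible $\kappa$. Use it as the ground model, and let $M=L_\kappa$.

A condition in $\Pbb_0$ of \emph{length} $\gamma<\kappa$ is a pair $(h,d)$ where $h:\gamma+1\to M$, the set $d\subseteq\gamma+1$ is closed, and $h(i)=x$ whenever $d$ meets $F_{i,x}$. An extension $(h',d')$ must satisfy $h\subseteq h'$ and $d'\cap(\gamma+1)=d$. The generic gives $K:\kappa\to M$ and a closed $D\subseteq\kappa$.

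Let $W_n$ be the extension by $\Pbb_n$. In $W_n$, a condition in $\Qbb_n$ of \emph{length} $\gamma<\kappa$ is a pair $(z,c)$ where $z=\seq{z_j:j<\gamma}$ is a sequence of subsets of $\kappa$, the set $c\subseteq\gamma+1$ is closed, and
\[
K_n(\delta)=\{z_j\cap\delta:j<\delta\}\qquad\text{for all }\delta\in c.
\]
The order is defined as for $\Pbb_0$. Set $\Pbb_{n+1}=\Pbb_n*\dot\Qbb_n$. In all these posets the first component may be lengthened freely, by adding no points to the second. So $\Qbb_n$ adds a class $Z^n$ whose slices are exactly the members of $\Pcal(\kappa)\cap W_n$, along with a closed $C_n\subseteq\kappa$.

\begin{lemma}\label{lem:dist}
Each $\Pbb_n$ is ${<}\kappa$-distributive. It forces that $D,C_0,\ldots,C_{n-1}$ are unbounded and that every $F_{i,K(i)}$ is stationary.
\end{lemma}

\begin{proof}
Argue by induction on $n$. Restrict to the dense set of conditions in which the length of each coordinate is decided by the earlier coordinates, and let $\ell(p)$ be the largest of these lengths. Say that $q\le r$ \emph{overtakes} $r$ if
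\begin{itemize}
\item every length in $q$ exceeds $\ell(r)$; and
\item for each $m<n$, if $(z,c)$ is the $\Qbb_m$-coordinate of $r$, then $q\rest\Pbb_m$ decides the sequence of the sets $z_j\cap\ell(r)$.
\end{itemize}
Such $q$ exist. To find one, work from the last coordinate to the first, using the distributivity of $\Pbb_m$ for $m<n$.

\smallskip\noindent\emph{Claim.} Let $\seq{p_\eta:\eta<\xi}$ be descending, with $\xi<\kappa$ a limit and each $p_{\eta+1}$ overtaking $p_\eta$. Suppose $p_0\forces K(i)=x$ and $\delta=\sup_\eta\ell(p_\eta)\in F_{i,x}$. Then some lower bound forces $\delta$ into $D$ and into $C_0,\ldots,C_{n-1}$.

\smallskip
To see this, note that the lengths in each coordinate converge to $\delta$. Fix $m<n$. For any $j,\beta<\delta$, the conditions $p_\eta\rest\Pbb_m$ eventually decide whether $\beta$ belongs to the $j$th term of the sequence built in the $\Qbb_m$-coordinate, and they always decide it the same way. Let $y^m_j\subseteq\delta$ collect the positive answers. Take the union of the $\Pbb_0$-coordinates, add $\delta$ to the closed set, and give the function a value at $\delta$ so that
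\[
K_m(\delta)=\{y^m_j:j<\delta\}\qquad\text{for all }m<n.
\]
This is a condition, since $F_{i,x}$ is the only one of the fat sets containing $\delta$. Suppose it has been extended to a lower bound in $\Pbb_m$ for the $p_\eta\rest\Pbb_m$. That bound forces the union $(z,c)$ of the $\Qbb_m$-coordinates to satisfy $z_j\cap\delta=y^m_j$ for all $j<\delta$. So it forces $(z,c\cup\{\delta\})$ to be a condition, which gives a lower bound in $\Pbb_{m+1}$. This proves the claim.

\smallskip
Now fix $p\forces K(i)=x$, a limit ordinal $\lambda<\kappa$, dense open sets $O_\xi$ for $\xi\le\lambda$, and a name $\dot E$ for a club in $\kappa$. To increasing sequences $s=\seq{\delta_\eta:\eta\le\xi}$ from $\kappa$, with $\xi\le\lambda$, assign conditions $p_s$ by recursion on $\xi$. Let $r$ be $p$ if $\xi=0$, and $p_{s\rest\xi}$ if $\xi$ is a successor. If $\xi$ is a limit, let $r$ be a lower bound for the $p_{s\rest(\eta+1)}$, $\eta<\xi$, given by the claim. Should the claim not apply, leave $p_s$ undefined, here and at all extensions of $s$. Then choose $p_s\in O_\xi$ which overtakes $r$ and forces some ordinal between $\delta_\xi$ and $\ell(p_s)$ into $\dot E$.

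As $\kappa$ is inaccessible, there is a club of $\delta$ so that $\ell(p_s)<\delta$ whenever $s$ is bounded below $\delta$ and $p_s$ is defined. By fatness, take a continuous increasing $s=\seq{\delta_\xi:\xi\le\lambda}$ inside this club and $F_{i,x}$. Inductively each $p_{s\rest(\xi+1)}$ is defined, since
\[
\delta_\eta<\ell(p_{s\rest(\eta+1)})<\delta_{\eta+1}
\]
makes the lengths converge to $\delta_\xi$ at limit $\xi$. So $p_s\le p$ lies in every $O_\xi$. It forces $\delta_\lambda$ into $\dot E\cap F_{i,x}$, into $D$, and into each $C_m$ for $m<n$. Since $\delta_\lambda$ may be taken arbitrarily large, and any condition extends to one deciding $K(i)$, all the assertions follow.
\end{proof}

Take a generic for the finite-support limit of the $\Pbb_n$, and set
\[
\Xcal=\bigcup_{n\in\omega}\bigl(\Pcal(M)\cap W_n\bigr).
\]
It does not matter what the limit forcing does to $\kappa$. In each $W_n$, $\kappa$ is inaccessible and $V_\kappa=M$. So $\Xcal$ is an increasing union of $\GBC$-realizations, and hence is one.

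\begin{lemma}\label{lem:model}
$(M,\Xcal)\models\KM+\sigma$.
\end{lemma}

\begin{proof}
Any two conditions in $\Qbb_n$ extend to conditions of the same length whose sequences have the same range. The cones below these are isomorphic, by exchanging the one initial part for the other. So the trivial condition of $\Qbb_n$ decides every statement with parameters in $W_n$.

In $W_m$ let $\Rbb_m$ be the finite-support iteration of $\Qbb_m,\Qbb_{m+1},\ldots$, which is equivalent to the tail of the full iteration. Both $\Rbb_m$ and its canonical name for $\Xcal$ are defined in $W_m$ from $\kappa$, $K$, and $m$ alone. Let $\phi$ be a second-order statement with parameters in $M\cup(\Pcal(M)\cap W_n)$. For $m\ge n$ let $\Phi_m$ assert that the trivial condition of $\Rbb_m$ forces $(M,\Xcal)\models\phi$.

If $\phi$ holds in $(M,\Xcal)$, then a condition in the generic forces this. It has finite support, so $W_m\models\Phi_m$ for some $m\ge n$. If $m>n$, the parameters of $\Phi_m$ lie in $W_{m-1}$. The trivial condition of $\Qbb_{m-1}$ therefore forces $\Phi_m$, which gives $W_{m-1}\models\Phi_{m-1}$. Repeating this, $W_n\models\Phi_n$. Conversely, $W_n\models\Phi_n$ implies that $\phi$ holds. This equivalence is uniform in the parameters, so any subset of $M$ definable over $(M,\Xcal)$ from parameters in $W_n$ belongs to $W_n$. Thus $\KM$ holds.

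The club $D$ shows that $K$ is a key. If $D'\in\Xcal$ shows that $K'$ is a key, then $D'$ lies in some $W_n$ and so meets every $F_{i,K(i)}$. Hence $K'=K$. The club $C_n$ shows that $Z^n$ is an $n$-solution.

Finally let $B\in\Pcal(\kappa)\cap W_n$, and let $Z\in\Xcal$ be any $n$-solution. Work in some $W_m$, $m>n$, which contains $Z$ and its club. Since $B$ is a slice of $Z^n$, for club many $\delta$ we have $B\cap\delta\in K_n(\delta)$, and so $B\cap\delta=(Z)_j\cap\delta$ for some $j<\delta$. By Fodor's lemma a single $j$ works for unboundedly many $\delta$. Then $B=(Z)_j$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:some}]
Lemma \ref{lem:model} gives a transitive model. Let $T\supseteq\KM+\sigma$ and take a transitive model of $T$ of least height. A transitive submodel satisfying $T$ has the same height. It has the same sets because both satisfy $V=L$, and the same classes by lemma \ref{lem:rigid}.
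\end{proof}

\section{The constructible classes without Global Choice}\label{sec:L}

I turn to theorem \ref{thm:count}. Fix $1\le k\le\omega$ and a countable transitive $M$ with a $\beta$-$T_k$-realization, and let $\kappa=\Ord^M$. Build the $L(M)$-hierarchy from $L_0(M)=M$, without adding a well-order of $M$.

Suppose $U$ is as in fact \ref{fact:unroll}. Then $L(M)^U\models\KP_k$. Indeed, for finite $1\le n\le k$, the relativization to $L(M)$ of a $\Sigma_n$-formula $\exists y\,\psi(x,y)$ is $\Sigma_n$ in $U$. By Separation and Collection in $U$, a single level $L_\eta(M)$ contains witnesses for all those $x$ in a given set which have one. This gives $\Sigma_n$-Collection in $L(M)^U$. It also reduces $\Sigma_n$-Separation there to $\Pi_{n-1}$-Separation, so the former follows by induction.

Let $\alpha>0$ be least with $L_\alpha(M)\models\KP_k$. For this section and the next, set
\[
N=L_\alpha(M),\qquad\Xcal=\Pcal(M)\cap N.
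\]
By facts \ref{fact:cc} and \ref{fact:unroll} and the last paragraph, $\alpha$ exists and
\begin{equation}\label{eq:least}
\Xcal\text{ is contained in every $\beta$-$T_k$-realization for }M.\tag{$*$}
\end{equation}
As $\Xcal$ is closed under first-order definability, $(M,\Xcal)$ is a $\beta$-model of $\GBc$. It is countable, since a countable elementary submodel of $N$ containing $M\cup\{M\}$ collapses to a level of $L(M)$.

\begin{definition}
Let $Z\in\Xcal$ and let $\Zcal$ be its family of slices. Call $Z$ \emph{$n$-correct} if $\Zcal$ is closed under first-order definability, $(M,\Zcal)$ is $\Sigma^1_n$-elementary in $(M,\Xcal)$, and $Z\cap(a\times M)\in\Zcal$ for every $a\in M$.
\end{definition}

\begin{lemma}\label{lem:correct}
For finite $1\le n\le k$, every $A\in\Xcal$ is a slice of an $n$-correct class. Consequently $(M,\Xcal)\models\CA k+\CC k$.
\end{lemma}

\begin{proof}
Let $H$ consist of the elements of $N$ which are unique solutions to $\Sigma_n$-formulae with parameters from $M\cup\{M,A\}$. There is a surjection $f:\alpha\times M\to N$ which is $\Sigma_1$-definable over $N$ from $M$. Suppose $N\models\exists y\,\psi(y,p)$ with $\psi$ a $\Pi_{n-1}$-formula and $p\in H$. Fix $m\in M$ so that $\psi(f(\eta,m),p)$ holds for some $\eta$. By Collection the least such $\eta$ is $\Sigma_n$-definable from $M$, $m$, and $p$. So there is a witness in $H$, and $H\prec_{\Sigma_n}N$.

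Let $\upsilon(z,y)$ be a universal $\Sigma_n$-formula with parameters $M$ and $A$, where $z\in M$ codes a formula and its other parameters. Let $I$ be the set of $z\in M$ for which $\upsilon(z,y)$ has a unique solution $h(z)$, and this solution is a subset of $M$. By $\Sigma_n$-Separation and $\Sigma_n$-Collection, $I$ and $h$ belong to $N$. Set $Z=\{(z,x):z\in I,\ x\in h(z)\}$.

Then $\Zcal=H\cap\Pcal(M)$. This contains $A$, and the first two clauses of correctness follow from $H\prec_{\Sigma_n}N$. For the third, let $a\in M$, so that $a\cap I\in M$. The function $h\rest(a\cap I)$ is the unique $g$ with domain $a\cap I$ satisfying $\forall z\in a\cap I\ \upsilon(z,g(z))$. By Collection this is a $\Sigma_n$-definition. Hence $Z\cap(a\times M)\in H$.

For the last assertion, take an $n$-correct $Z$ with the parameters of a given $\Sigma^1_n$-formula among its slices. The formula may be evaluated in $\Zcal$, where it is first-order in $Z$, and witnesses for it may be found among the slices of $Z$.
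\end{proof}

So the only axiom of $T_k^+$ which can fail in $(M,\Xcal)$ is Global Choice.

\begin{lemma}\label{lem:wo}
$(M,\Xcal)$ satisfies Global Choice if and only if $M$ has a definable global well-order.
\end{lemma}

\begin{proof}
For the nontrivial direction, let $W\in\Xcal$ be a bijection $\kappa\to M$. For some limit $\gamma<\alpha$, $W$ is an element of $L_\gamma(M)$ definable there from $M$, finitely many ordinals $\bar\xi$, and some $m\in M$. Work in a $U\supseteq N$ given by fact \ref{fact:unroll}, and fix Skolem functions for $L_\gamma(M)$ there. Let $H_\delta$ be the hull of $V^M_\delta\cup\{M,W,\bar\xi\}$.

In $U$ each $H_\delta$ is a surjective image of an element of $M$. So by Class Replacement there are arbitrarily large limit $\delta<\kappa$ with $m\in H_\delta\cap M=V^M_\delta$. For such $\delta$, condensation shows that $H_\delta$ collapses to some $L_{\bar\gamma}(V^M_\delta)$. By Class Replacement again, $\bar\gamma<\kappa$. The collapse sends $W$ to the bijection $W\rest\delta:\delta\to V_\delta^M$, which is therefore ordinal definable from $m$ in $M$. So every set in $M$ is ordinal definable from $m$, and this yields a definable global well-order.
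\end{proof}

\section{Counting minimal realizations}\label{sec:count}

When Global Choice fails in $(M,\Xcal)$, it must be added as economically as possible. The goal is the following.

\begin{proposition}\label{prop:generic}
There are continuum many $G:\kappa\to2$ with the following properties, where $\Xcal[G]$ is the closure of $\Xcal\cup\{G\}$ under first-order definability.
\begin{enumerate}
\item $(M,\Xcal[G])$ is a $\beta$-model of $T_k^+$.
\item If $B\in\Xcal[G]\setminus\Xcal$ is a class of ordinals, then $G$ is first-order definable from $B$ and a member of $\Xcal$.
\end{enumerate}
\end{proposition}

The proof uses a class version of Sacks forcing. Such forcing appears in \cite{KS06} and \cite{HLR13}, and Williams \cite[section 1.5]{Wil18} used it to obtain minimal extensions of models of $\GBC$. Here the ground model lacks Global Choice, and impredicative Comprehension has to be preserved. To cope with the first difficulty, the trees have nodes only at a club of levels and may be very wide. Their order plays the role of Kanamori's splitting condition \cite{Kan80}.

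\subsection{Trees}

Work in $(M,\Xcal)$. Write $|s|$ for the length of a sequence $s$.

\begin{definition}
A \emph{tree} is a class $S\subseteq2^{<\Ord}$ satisfying the following.
\begin{itemize}
\item The class $C_S=\{|s|:s\in S\}$ of \emph{levels} is a club. There is just one node at the least level, the \emph{stem}.
\item $S$ is closed under restriction to levels and under unions of nonempty set-sized chains.
\item Every $s\in S$ has at least two \emph{successors}, meaning extensions in $S$ at the next level.
\end{itemize}
Set $S'\le S$ if $S'\subseteq S$ and, for every $s\in S'$, each successor of $s$ in $S$ is an initial segment of a node of $S'$.
\end{definition}

This relation is transitive. By set-length choice, every node has extensions at all higher levels. For $t\in S$, let $S_t$ be the tree of extensions of $t$ in $S$. Then $S_t\le S$, and this remains true if $S_t$ is restricted to a smaller club of levels containing $|t|$.

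The basic way to extend $S$ is by \emph{thinning}. Let $\seq{\delta_i:i\in\Ord}$ be a continuous increasing sequence of levels, starting at the least. Let $E_i$ be a set of nodes of length $\delta_{i+1}$ so that each successor of a node of length $\delta_i$ has an extension in $E_i$. Then
\[
\{t\in S:\text{for some $j$, }|t|=\delta_j\text{ and }t\rest\delta_{i+1}\in E_i\text{ for all }i<j\}
\]
is a tree below $S$.

\begin{lemma}\label{lem:dense}
Let $\seq{D_x:x\in V}$ be a class sequence of dense open subclasses of a tree $S$. There is $S'\le S$ so that every $t\in S'$ has limit length and lies in $D_x$ for all $x\in V_{|t|}$.
\end{lemma}

\begin{proof}
By closure, $\bigcap_{x\in V_{\delta_i}}D_x$ is dense. Thin $S$, taking for $E_i$ all nodes of length $\delta_{i+1}$ in this intersection, with $\delta_{i+1}$ the least level which works. Then keep only the levels $\delta_i$ for limit $i$, above one node of length $\delta_\omega$.
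\end{proof}

The next lemma is responsible for minimality. Its proof makes the values of a function $b$ carry one bit of information at each step, in a way which can be read without knowing the node they came from.

\begin{lemma}\label{lem:min}
Let $b:S\to2^{<\Ord}$ preserve length and extension. There is $S'\le S$ satisfying one of the following.
\begin{enumerate}
\item $b$ is constant on each level of $S'$.
\item There is a class sequence $\seq{(\delta_i,d_i):i\in\Ord}$, the $\delta_i$ being the levels of $S'$, so that $d_i(b(u))=u(i)$ for all $u\in S'$ of length $\delta_{i+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose no $S_t$ satisfies (1). Then every node has two extensions of equal length with different $b$-values. Write $U_t^\delta=\{b(u):u\in S_t,\ |u|=\delta\}$. Building a long chain above $t$, and splitting off a node with an incompatible $b$-value at each step, shows that the cardinality of $U_t^\delta$ tends to $\Ord$ as $\delta$ increases through $C_S$.

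Given $\delta_i$, let $A$ be the set of successors of nodes of length $\delta_i$. Let $\delta=\delta_{i+1}$ be the least level at which $U^\delta_t$ has larger cardinality than $\Pcal(A)$ for every $t\in A$. Call $v,w\in2^\delta$ equivalent if they belong to $U^\delta_t$ for the same $t\in A$. Each $U^\delta_t$ is a union of equivalence classes, and by counting one of these has at least two members.

If the class of $v$ has at least two members, let $\xi$ be the least coordinate at which two of them differ, and set $d_i(v)=v(\xi)$. Otherwise set $d_i(v)=0$. Then $d_i$ takes both values on every $U_t^\delta$. Let $E_i$ be the set of nodes $u$ of length $\delta$ with $d_i(b(u))=u(i)$. For $t\in A$ we have $i\le\delta_i<|t|$, so all extensions of $t$ agree at $i$. Thus $t$ has an extension in $E_i$. No choices were made in defining $\delta_{i+1}$, $d_i$, and $E_i$, so thinning gives (2).
\end{proof}

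Preserving Comprehension will require limits of sequences of trees.

\begin{lemma}\label{lem:limit}
Let $\lambda$ be a limit ordinal. Let $\seq{S^j:j<\lambda}$ be a descending sequence of trees, coded by a class, with $S^j=\bigcap_{i<j}S^i$ at limit $j$. Then $S=\bigcap_jS^j$ is a tree below every $S^j$.
\end{lemma}

\begin{proof}
Let $C=\bigcap_jC_{S^j}$. The union of the stems is the unique node of $S$ of length $\min C$. Clearly $S$ is closed under unions and under restriction to members of $C$. Let $s\in S$ and let $t_j$ be a successor of $s$ in $S^j$. Choose an increasing sequence of successors $t_i$ of $s$ in $S^i$, for $j\le i<\lambda$. At successor steps use $S^{i+1}\le S^i$. At a limit step the union lies in all the earlier trees, and its length is their least common level above $|s|$, so it serves. In the same way, the union of all the $t_i$ is a node of $S$ whose length is the next member of $C$ after $|s|$. This gives the remaining requirements.
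\end{proof}

\begin{lemma}[Fusion]\label{lem:fusion}
Let $Z$ be $n$-correct, with slices $\Zcal$. For each set $x$ let $\Dcal_x$ be dense and open in the order of trees from $\Zcal$, and suppose $\{(x,z):(Z)_z\in\Dcal_x\}$ is a class. For every tree $S\in\Zcal$ there is $S'\le S$ in $\Xcal$ so that, for each $x$ and all sufficiently long $u\in S'$, the tree $S'_u$ is below a member of $\Dcal_x$.
\end{lemma}

\begin{proof}
Any class first-order definable from set many slices of $Z$, taken together, is in $\Zcal$. So by lemma \ref{lem:limit} and a set-length choice of indices, the intersection of set many $\Dcal_x$ is dense.

I define descending trees $S^i\in\Zcal$ and increasing levels $\delta_i\in C_{S^i}$, with all later trees agreeing with $S^i$ up to and including level $\delta_i$. No choices will be made. Representing $S^i$ by the set of its indices of least rank, this is a recursion with set values. Start with $S^0=S$ and its least level. At limits take the intersection and the supremum.

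Given $S^i$, let $A$ be the set of successors in $S^i$ of nodes of length $\delta_i$. For each $t\in A$ there is a tree below $S^i_t$ in $\bigcap_{x\in V_i}\Dcal_x$. Let $a$ be the set of $z\in V_\rho$ so that $R_z=(Z)_z$ is such a tree for some $t$, where $\rho$ is least so that every $t\in A$ is served. We cannot choose among the $R_z$, so instead we go up until the choice is irrelevant.

Let $C=\bigcap_{z\in a}C_{R_z}$. For a binary sequence $u$ with $|u|\in C$ let $a_u=\{z\in a:u\in R_z\}$. This set can only shrink as $u$ grows. Call $u$ \emph{stable} if there is $z\in a_u$ so that $a_v=a_u$ for all $v\in(R_z)_u$ with $|v|\in C$. Every $R_z$ has a stable node. Otherwise it would contain a chain, longer than the cardinality of $a$ permits, along which $a_u$ strictly decreases. For stable $u$ put
\[
Q_u=\{v\supseteq u:|v|\in C\text{ and }a_v=a_u\}.
\]
If $z$ witnesses stability then $Q_u$ is exactly $(R_z)_u$ restricted to the levels in $C$. So $Q_u$ is a tree below $R_z$, and all its nodes are stable. Let $\delta_{i+1}\in C$ be least so that every $t\in A$ has a stable extension of that length, and set
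\[
S^{i+1}=\{s\in S^i:|s|\le\delta_i\}\ \cup\ \bigcup\{Q_u:u\text{ is stable and }|u|=\delta_{i+1}\}.
\]
This is a tree in $\Zcal$. It is below $S^i$: nothing changes under level $\delta_i$, every member of $A$ is extended, and each $Q_u$ is below $S^i$.

Let $S'=\bigcap_iS^i$. It agrees with $S^j$ up to level $\delta_j$ for every $j$, so it is a tree below every $S^i$. If $u\in S'$ has length at least $\delta_{i+1}$, then $S'_u\le Q_{u\rest\delta_{i+1}}$, which is below a member of $\bigcap_{x\in V_i}\Dcal_x$.
\end{proof}

\subsection{The generic extension}

Let $\phi$ be a first-order formula with predicates for classes $\bar A\in\Xcal$ and for the generic. For a node $t$ of limit length let $\Mfrak_t=(V_{|t|},\in,\bar A\cap V_{|t|},t)$. Say that $S$ \emph{reflects} $\phi$ if its levels are limits and, whenever $s\subseteq t$ are in $S$, the structures $\Mfrak_s$ and $\Mfrak_t$ agree on all subformulae of $\phi$ with parameters in $V_{|s|}$. This is a first-order property, inherited by stronger trees.

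The trees reflecting $\phi$ are dense. This is proved by induction on $\phi$, the only case needing an argument being $\phi(x)=\exists y\,\psi(x,y)$. Suppose $S$ reflects $\psi$. Let $D_x$ consist of those $t\in S$ with $x\in V_{|t|}$ for which either $\Mfrak_t\models\phi(x)$, or $\Mfrak_u\models\phi(x)$ for no $u\in S_t$. This is dense and open, and the tree given by lemma \ref{lem:dense} reflects $\phi$.

Fix a definable way to decode sets from binary sequences under which every set has a code, as Choice permits. By lemma \ref{lem:dense} there is a tree $S^*\le2^{<\Ord}$ in which every node $t$ has, for each $x\in V_{|t|}$, an interval coding $x$.

Now step outside the model. Let $\Gcal$ be a filter of trees which contains $S^*$ and meets every dense family definable over $(M,\Xcal)$. Let $G:\kappa\to2$ be the union of the stems of its members. There are countably many dense families to meet, and every tree has two extensions with incompatible stems, so continuum many $G$ arise this way. If $S\in\Gcal$ and $\delta\in C_S$, then $G\rest\delta\in S$ and $S_{G\rest\delta}\in\Gcal$. If moreover $S$ reflects $\phi$, then the elementary chain argument shows that $\Mfrak_{G\rest\delta}$ and $(M,\in,\bar A,G)$ agree on $\phi$.

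\begin{proof}[Proof of proposition \ref{prop:generic}]
I check that each such $G$ works.

\smallskip\noindent\emph{The axioms of $\GBC$.} Let $F\in\Xcal[G]$ be a function and let $a\in M$. Take $S\in\Gcal$ reflecting the formula $\exists y\ F(x)=y$, and a level $\delta$ with $a\in V_\delta$. Then $F\rest a$ is definable over $\Mfrak_{G\rest\delta}\in M$. This gives Class Replacement. Since $S^*\in\Gcal$, every set is coded by an interval of $G$. Ordering sets by their first codes gives Global Choice.

\smallskip\noindent\emph{The forcing relation.} Regard any $\dot A\in\Xcal$ as a name for
\[
\dot A[G]=\{x:\exists\delta\ (G\rest\delta,x)\in\dot A\}.
\]
Every class in $\Xcal[G]$ has a name. If it is defined by $\phi$ and $S\in\Gcal$ reflects $\phi$, take the class of $(t,x)$ with $t\in S$ and $\Mfrak_t\models\phi(x)$.

A first-order statement $\psi$ about named classes is a first-order statement about the names and $G$. Let $S\forces\psi$ mean that $S$ reflects this formula and that $\Mfrak_s$ contains its set parameters and satisfies it, where $s$ is the stem. Write $\Sigma^1_n$-formulae in the form $\exists A_1\neg\exists A_2\neg\cdots\exists A_n\,\psi$. Let $S\forces\exists A\,\chi(A)$ mean that $S\forces\chi(\dot A)$ for some name $\dot A$. When $\chi$ begins with a class quantifier, let $S\forces\neg\chi$ mean that no $S'\le S$ forces $\chi$.

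Forcing passes to stronger trees, and forcing a $\Sigma^1_n$-formula is a $\Sigma^1_n$ property. A statement holds in $(M,\Xcal[G])$ if and only if a member of $\Gcal$ forces it. The first-order case follows from reflection, the existential case from the existence of names, and the case of negation from genericity.

\smallskip\noindent\emph{Comprehension and Class Collection.} Let $\chi(x)=\exists A\,\chi_0(x,A)$ be $\Sigma^1_n$, for finite $1\le n\le k$, with names as parameters. Given a tree $S$, use lemma \ref{lem:correct} to find an $n$-correct $Z$ with $S$ and these names among its slices. Let $\Dcal_x$ consist of the trees in $\Zcal$ which force $\chi(x)$ or force $\neg\chi(x)$. By $\Sigma^1_n$-elementarity, $\Dcal_x$ is dense among the trees of $\Zcal$, and membership in it is first-order in $Z$. For the same reason, a tree in $\Zcal$ which forces $\chi(x)$ does so with a witnessing name in $\Zcal$.

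By lemma \ref{lem:fusion} and genericity, there are therefore $S'\in\Gcal$ and $Z\in\Xcal$ so that for every $x$ and all sufficiently long $u\in S'$,
\[
S'_u\forces\neg\chi(x)\qquad\text{or}\qquad S'_u\forces\chi_0(x,(Z)_z)\text{ for some }z.
\]
The name $\dot B=\{(u,x):u\in S',\ S'_u\forces\chi(x)\}$ exists by Comprehension in $\Xcal$. Applying the display to long initial segments of $G$ shows that $\dot B[G]=\{x:\chi(x)\}$. It also shows that whenever $\chi(x)$ holds, there is a witness of the form $(Z)_z[G]$. These are the slices of a single class in $\Xcal[G]$. Since adjacent existential class quantifiers can be merged, this gives $\CC n$.

\smallskip\noindent\emph{Correctness about well-foundedness.} Suppose $R\in\Xcal[G]$ has no descending $\omega$-sequence in $M$. Take $S\in\Gcal$ reflecting this sentence, and hence the definition of $R$. The sentence then holds in $\Mfrak_t$ for all $t\in S$. Define a relation in $\Xcal$ on the pairs $(t,x)$ with $t\in S$ and $x\in V_{|t|}$ by
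\[
(t',x')\lhd(t,x)\quad\Leftrightarrow\quad t\subseteq t'\text{ and }\Mfrak_{t'}\models x'\mathrel Rx.
\]
If $R$ is externally ill-founded then so is $\lhd$. As $(M,\Xcal)$ is a $\beta$-model, $M$ then contains a $\lhd$-descending sequence $\seq{(t_n,x_n):n\in\omega}$. Extend $\bigcup_nt_n\in S$ to a node $t$ with $\seq{x_n:n\in\omega}\in V_{|t|}$. Then $\Mfrak_t$ has an $R$-descending $\omega$-sequence, a contradiction. This completes (1).

\smallskip\noindent\emph{Minimality.} Let $B\in\Xcal[G]$ be a class of ordinals, and take $S\in\Gcal$ reflecting its definition. For $t\in S$ let $b(t)\in2^{|t|}$ be the characteristic function of the set this definition gives in $\Mfrak_t$. Then $b$ preserves length and extension, and $b(G\rest\delta)$ is the characteristic function of $B\cap\delta$ for $\delta\in C_S$. Lemma \ref{lem:min} applies densely below $S$, so some $S'\in\Gcal$ satisfies one of its alternatives. In the first case $B\in\Xcal$. In the second, $G(i)$ is computed by applying $d_i$ to the characteristic function of $B\cap\delta_{i+1}$. This is (2).
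\end{proof}

\subsection{The count}

\begin{proof}[Proof of theorem \ref{thm:count}]
Let $T$ be $T_k$ or $T_k^+$. By proposition \ref{prop:shrink}, every minimal $T$-realization is a $\beta$-realization. This settles the first case. So suppose $M$ has a $\beta$-$T$-realization, and let $\Xcal$ be as in section \ref{sec:L}.

If $M$ has a definable global well-order, then $\Xcal$ is a $\beta$-$T_k^+$-realization by lemma \ref{lem:correct}. Any $T$-realization inside it is a $\beta$-realization, and so equals $\Xcal$ by \eqref{eq:least}. Thus $\Xcal$ is minimal. By \eqref{eq:least} again, every minimal $T$-realization contains $\Xcal$, so there is no other.

Suppose $M$ has no definable global well-order. Let $G$ be as in proposition \ref{prop:generic} and let $\Ycal\subseteq\Xcal[G]$ be a $T$-realization. It is a $\beta$-realization, so $\Xcal\subseteq\Ycal$. It contains a bijection $W:\kappa\to M$. Let $B\in\Ycal$ be the class of ordinals coding the relation $\{(\xi,\eta):W(\xi)\in W(\eta)\}$. Then $W$ is first-order definable from $B$, as the collapse of this relation. So $B\notin\Xcal$ by lemma \ref{lem:wo}. Hence $G\in\Ycal$ and $\Ycal=\Xcal[G]$.

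Thus every $\Xcal[G]$ is minimal. Each is countable, so the continuum many $G$ give continuum many distinct realizations. There are no more than continuum many, because minimal realizations are countable by the L\"owenheim--Skolem theorem.
\end{proof}

\begin{corollary}\label{cor:questions}
Let $T$ be as in theorem \ref{thm:count}.
\begin{enumerate}
\item If $M$ is the first-order part of a transitive model of $T$ of least height, then $M$ is countable and $T$-realizable but has no minimal $T$-realization.
\item A countable $M$ with a $\beta$-$T$-realization has a least one if and only if it has a definable global well-order.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), lemma \ref{lem:shoenfield} shows that $M$ is countable and has no $\beta$-$T$-realization. For (2), given such a well-order the least $\beta$-$T$-realization is $\Xcal$. Without one there are two distinct minimal $\beta$-$T$-realizations.
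\end{proof}

\section{Coda: where arithmetic differs}

Theorem \ref{thm:none} agrees with what Friedman and Quinsey found in second-order arithmetic. The other two theorems depart from it, for different reasons. Well-foundedness is first-order in set theory, so discarding classes from a $\beta$-model leaves a $\beta$-model. This is why the minimal realizations of theorem \ref{thm:count} can exist at all. And in arithmetic $\Pi^1_1$-Comprehension proves the $\Sigma^1_1$-choice schema, whereas even $\KM$ does not prove $\ECC$. Theorem \ref{thm:some} shows that this gap is enough to change whether minimal models exist.

Countability was used twice in theorem \ref{thm:count}, to enumerate $M$ in proposition \ref{prop:shrink} and to find generic filters. I leave the uncountable case open.

\begin{question}
Let $\kappa$ be inaccessible, and suppose $V_\kappa$ has no definable global well-order. Must $V_\kappa$ have a minimal $\KM$-realization?
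\end{question}

\end{document}
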